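\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Pre}{\mathrm P}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\title[Poles in a fixed strip]{Poles of the dynamical zeta functions for billiard flow in a fixed strip}
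\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain lower bounds for the number of poles of the dynamical zeta functions of several smooth strictly convex obstacles under the non-eclipse condition. For the Neumann function $\eta_N$ there is one strip in which the counting function is not $O(r^\delta)$ for any $\delta<1$. For each $\delta<1$ we also give an explicit strip containing at least $r^\delta$ distinct poles for all large $r$. In particular, $\eta_N$ has infinitely many poles with $\Re s>\frac12\Pre(2G)-\kappa h-\ep$. Here $\Pre(2G)$ is a topological pressure, $h$ is the entropy and $2\kappa$ is the box dimension of the trapped set of the billiard ball map. Analogous results hold for the Dirichlet function $\eta_D$ whenever it is not entire.
\end{abstract}

\maketitle

\section{Introduction}

Consider $J\geq3$ pairwise disjoint compact convex bodies $D_1,\dots,D_J\subset\R^d$, $d\geq2$, with $C^\infty$ boundaries of positive principal curvatures, and put $D=\bigcup D_j$. We always assume the non-eclipse condition: $D_k$ does not meet the convex hull of $D_i\cup D_j$ when $k\neq i,j$. An oriented periodic ray $\gamma$ outside $D$ has a period $\tau(\gamma)$, a primitive period $\tau^\sharp(\gamma)$, a number of reflections $m(\gamma)$ and a linearized Poincar\'e map $P_\gamma$. For $|\omega|=1$ and $\Re s\gg1$ set
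\[
\eta(s,\omega)=\sum_\gamma\frac{\omega^{m(\gamma)}\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}{|\det(\id-P_\gamma)|^{1/2}},\qquad
\eta_D(s)=\eta(s,-1),\qquad \eta_q(s)=\sum_{\omega^q=1}\eta(s,\omega).
\]
Thus $\eta_q$, $q\geq1$, is $q$ times the sum over the rays with $m(\gamma)\in q\N$, and $\eta_N=\eta_1$. Chaubet and Petkov \cite{CP} continued $\eta_q$ and $\eta_D$ meromorphically to $\C$, with simple poles and integer residues.

Below $\eta$ stands for one of these functions. We count its poles $\mu$ with multiplicity,
\[
N(\sigma,r)=\sum_{\Re\mu>\sigma,\ |\Im\mu|\leq r}|\res(\mu)|.
\]
We also denote by $N^*(\sigma,r)\leq N(\sigma,r)$ the largest number of poles in the same region whose imaginary parts differ pairwise by at least $1$.

Let $\B$ be the billiard ball map, $K$ its trapped set, $E_u$ the unstable bundle and $f$ the length of the free flight. Put $g=-\frac12\log|\det d\B|_{E_u}|$. For an ergodic $\B$-invariant probability measure $\nu$ on $K$ with entropy $h(\nu)$ define
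\[
h_\nu=\frac{h(\nu)}{\int f\,d\nu},\qquad g_\nu=\frac{\int g\,d\nu}{\int f\,d\nu},\qquad
\Pre(\lambda G)=\sup_\nu\,(h_\nu+\lambda g_\nu).
\]
By Abramov's formula, $\Pre(\lambda G)$ is the pressure for the flow of the potential $\lambda G$ considered in \cite{Pet25}. We write
\[
h=\Pre(0),\qquad a_1=\Pre(G),\qquad b_1=\Pre(2G),\qquad \kappa=\tfrac12\,\overline{\dim}_B K\leq d-1,
\]
where $\overline{\dim}_B$ is the upper box dimension. The number $a_1$ is the abscissa of convergence of $\eta_N$ (see \cite{Pet25}), and $h$ is the exponential growth rate of the number of periodic rays (see \cite{Mor,PP}).

Petkov \cite[Theorem 1.1]{Pet25} proved that for every $\delta<1$ there is a strip, \emph{depending on $\delta$}, in which the counting function of $\eta_q$ is not $O(r^\delta)$. He proved the same for $\eta_D$ when $\eta_D$ is not entire. By \cite[Theorem 1.2]{Pet25}, for every $\ep>0$ the function $\eta_N$ has infinitely many poles with
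\begin{equation}\label{eq:old}
\Re s>(2d^2+2d-\tfrac12)\bigl(b_1-2\max\{0,a_1\}\bigr)-\ep .
\end{equation}
Results of the first type are due to Guillop\'e and Zworski \cite{GZ} for hyperbolic surfaces, to Jin and Zworski \cite{JZ} for Anosov flows, and to Jin and Tao \cite{JT} for Axiom A flows. The bound of \cite{JT} holds for all large $r$. In all these works the width of the strip tends to infinity as $\delta\to1$. Our first result removes this dependence.

\begin{theo}\label{th:1}
Let $\eta=\eta_q$, or let $\eta=\eta_D$ and assume that it has a pole $\mu_*$. Then there exists $\alpha\in\R$ such that
\[
N(\alpha,r)\neq O(r^\delta)\quad\text{for every }\delta<1.
\]
More precisely, put $u_0=\sup_\nu g_\nu$ for $\eta_q$ and $u_0=\Re\mu_*-h$ for $\eta_D$. At least one of the following holds.
\begin{enumerate}
\item[(i)] $N(\sigma,r)\neq O(r^{1+c})$ for some $\sigma\in\R$ and some $c>0$.
\item[(ii)] For all $\sigma<u_0$ and $\delta<1$ we have $N(\sigma,r)\geq r^\delta$ for all large $r$.
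\end{enumerate}
\end{theo}

The second result gives explicit strips. It holds for all large $r$ and does not use multiplicities.

\begin{theo}\label{th:2}
For $0\leq\delta<1$ put $\kappa_\delta=\kappa/(1-\delta)$ and
\[
\beta(\delta)=\tfrac12\Pre\bigl((2+2\kappa_\delta)G\bigr)-\kappa_\delta\Pre(G).
\]
If $\eta=\eta_q$ and $\sigma<\beta(\delta)$, then $N^*(\sigma,r)\geq r^\delta$ for all large $r$. If $\eta_D$ has a pole with real part $\sigma_*$, the same conclusion holds for $\eta_D$ and
\[
\sigma<\sigma_*-\tfrac h2-\kappa_\delta(a_1+h-\sigma_*).
\]
\end{theo}

The function $\lambda\mapsto\Pre(\lambda G)$ is convex, so $\Pre((2+2\kappa)G)\geq b_1+2\kappa(b_1-a_1)$ and $2a_1-b_1\leq h$. Also $b_1\leq2a_1$, since $h_\nu\geq0$. As $\beta$ is continuous, we obtain the following.

\begin{corr}\label{cor}
For every $q\geq1$ and every $\sigma<\beta(0)$, the function $\eta_q$ has infinitely many poles with $\Re s>\sigma$. Moreover,
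\[
\beta(0)\geq\frac{b_1}2-\kappa(2a_1-b_1)\geq\max\Bigl\{\frac{b_1}2-\kappa h,\ \bigl(\kappa+\tfrac12\bigr)\bigl(b_1-2\max\{0,a_1\}\bigr)\Bigr\}.
\]
\end{corr}

Thus the constant $2d^2+2d-\frac12$ in \eqref{eq:old} may be replaced by $\kappa+\frac12\leq d-\frac12$. The dimension of $K$ enters through the following upper bound. The usefulness of such a bound was pointed out in \cite{Pet25}, where the exponent is $d^2+d-1$.

\begin{theo}\label{th:3}
For all $A,\ep>0$, the poles of $\eta_q$ and of $\eta_D$ with $\Re\mu\geq-A$ and $|\Im\mu-T|\leq1$ have total multiplicity $O((1+|T|)^{\kappa+\ep})$.
\end{theo}

Fractal upper bounds go back to Sj\"ostrand \cite{Sj}. See \cite{GLZ} for Schottky groups, \cite{AFW} for partially expanding maps and \cite{NSZ} for the scattering resonances of $D$.

The idea of combining such a bound with a mean square estimate is due to Jakobson and Naud \cite{JN}; see also Naud's appendix in \cite{JZ}. For a convex co-compact surface with limit set of dimension $\delta_0\leq\frac12$, Jakobson and Naud found infinitely many resonances in $\Re s>\delta_0/2-\delta_0^2-\ep$. They conjectured that the true threshold is $\delta_0/2$. With $G=-\frac12$ and $h=\kappa=\delta_0$, and after the usual shift by $\frac12$, their two values become $\beta(0)$ and $b_1/2$.

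\begin{rem}
Let the obstacles shrink homothetically to points, no three of which are collinear. Then $h$ stays bounded and the expansion rate per reflection tends to infinity (see \cite{Ika88,Sto99}). Hence $\kappa\to0$ and $a_1,b_1\to-\infty$. Corollary \ref{cor} reaches the expected value $b_1/2$ up to an additive error $o(1)$. For $d=2$, the bound \eqref{eq:old} gives $23$ times this value.
\end{rem}

\begin{rem}
We do not reach $b_1/2$ for a fixed configuration, and we do not prove a linear lower bound. In case (i) of Theorem \ref{th:1} the number $\alpha$ is not effective. The hypothesis on $\eta_D$ is necessary for the conclusions, but we do not prove that it always holds. It is known for analytic boundaries \cite{CP} and for small obstacles \cite{Ika90b,Sto09}; see \cite{Pet26} for a recent discussion.
\end{rem}

The plan is as follows. Section 2 gives a local model for the billiard ball map. In Section 3 we introduce transfer operators, derive a local trace formula and prove Theorem \ref{th:3}. Theorems \ref{th:1} and \ref{th:2} are proved in Section 4. The Appendix contains the finite rank approximation used for Theorem \ref{th:3}.

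\section{Preliminaries}

Put $n=d-1$ and $d_0=\min_{i\neq j}\operatorname{dist}(D_i,D_j)$. We regard $\B$ as a map on the unit ball bundle in $T^*\partial D$, with canonical one-form $\vartheta$. We use the following known facts (see \cite{Ika88,Mor,Sto99} and \cite[Appendix A]{CP}).
\begin{itemize}
\item Near $K$, the maps $\B$ and $f\geq d_0$ are smooth and $\B^*\vartheta-\vartheta=df$.
\item $K$ is a compact hyperbolic set, with Lagrangian bundles $E_u,E_s$.
\item The itinerary conjugates $\B|_K$ to the shift on the sequences $(i_j)\in\{1,\dots,J\}^\Z$ with $i_j\neq i_{j+1}$. The functions $f$ and $g$ are H\"older continuous in the itinerary.
\end{itemize}
Writing $f^{(m)}$, $g^{(m)}$ for the Birkhoff sums, we have
\begin{equation}\label{eq:per}
\eta(s,\omega)=\sum_{m\geq1}\frac{\omega^m}m\sum_{z\in K,\ \B^mz=z}\frac{f^{(m)}(z)e^{-sf^{(m)}(z)}}{|\det(\id-d\B^m(z))|^{1/2}}.
\end{equation}

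Choose a continuous Euclidean norm on $E_u$ with $\|d\B^{-1}|_{E_u}\|<\theta_0<1$. At each $z\in K$ take centred Darboux coordinates $(x,\xi)$ in which the $\partial_{x_i}$ form an orthonormal basis of $E_u(z)$ and the $\partial_{\xi_i}$ span $E_s(z)$. They can be obtained from a finite atlas by uniformly bounded affine maps. Dilate them so that $\vartheta=\rho^2\xi\,dx+d\chi_z$, where $\rho$ is small and $\chi_z=O(\rho)$ on bounded sets.

Consider the graph whose vertices are the admissible words $(i_{-l},\dots,i_l)$ and whose edges are the admissible words of length $2l+2$. Its bi-infinite paths correspond bijectively to the points of $K$. To each vertex attach the chart at one point of its cylinder.

Let $\varepsilon_0>0$ be small. If $\rho$ is small and then $l$ is large, each cylinder lies in the ball of radius $\varepsilon_0$ of its chart. Along an edge $e$, the map $\B:(x,\xi)\mapsto(x',\xi')$ is then $C^2$ close to $(H_e^{-1}x,H_e^\top\xi)$, where $\|H_e\|\leq\theta_0$ and $\|H_e^{-1}\|\leq C$. So for $|x'|,|\xi|\leq2$ it is given by a generating function:
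\begin{equation}\label{eq:gen}
x=\partial_\xi S_e,\qquad\xi'=\partial_{x'}S_e,\qquad S_e(x',\xi)=H_ex'\cdot\xi+\mathrm{const}+S_e^0(x',\xi).
\end{equation}
After a cut-off we may assume that $S_e^0\in C_0^\infty(\R^{2n})$ and $\|S_e^0\|_{C^3}\leq\varepsilon_0$. Since $d(S_e-x\cdot\xi)=\xi'dx'-\xi\,dx$, we can fix the constant so that, for $|x'|,|\xi|\leq2$,
\[
f_e:=\rho^2(S_e-x\cdot\xi)
\]
differs from $f$ by the coboundary formed with the functions $\chi_z$. In particular $f_e\geq d_0/2$ there.

As in \cite{FT,CP}, we add the slope of a Lagrangian plane $\{\delta\xi=Q\,\delta x\}$, where $Q$ is a symmetric matrix with the Hilbert--Schmidt norm. On this plane $\delta x=Y_e\,\delta x'$, and its image has slope $Q'$, where
\[
Y_e=(\id-S_{\xi\xi}Q)^{-1}S_{\xi x'},\qquad Q'=S_{x'x'}+S_{x'\xi}QY_e,\qquad \partial_QQ'[\dot Q]=Y_e^\top\dot QY_e .
\]
We keep this formula for $|Q|\leq1$ and cut off $Q'-H_e^\top QH_e$ so that it vanishes for $|Q|\geq2$. Put $y=(\xi,Q)$ and $z=(x,y)\in\R^{d'}$, where $d'=2n+n(n+1)/2$.

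We obtain diffeomorphisms $F_e:z\mapsto z'$ of $\R^{d'}$ which are $O(\varepsilon_0)$ close in $C^1$ to linear maps expanding $x$ and contracting $y$. For small $\varepsilon_0$, the associated map $(x',y)\mapsto(x,y')$ is a contraction in the norm $\max(|x|,|y|)$, and its derivatives of all positive orders are bounded. For a path $w=e_1\dots e_m$, an \emph{orbit} is a sequence $z_j=F_{e_j}(z_{j-1})$. We put $F_w=F_{e_m}\circ\dots\circ F_{e_1}$ and $f_w=\sum f_{e_j}(z_{j-1})$.

\begin{lemm}\label{lem:orb}
For small $\varepsilon_0$ there is $\theta<1$ such that the following holds uniformly in $w$.
\begin{enumerate}
\item[(a)] Each pair $(x_m,y_0)$ determines a unique orbit. For all derivatives $\partial^\alpha$ in $(x_m,y_0)$,
\[
|\partial^\alpha\partial_{x_m}z_j|\leq C_\alpha\theta^{m-j},\qquad|\partial^\alpha\partial_{y_0}z_j|\leq C_\alpha\theta^j .
\]
\item[(b)] The function $S_w(x_m,\xi_0)=\rho^{-2}f_w+x_0\cdot\xi_0$ satisfies $\partial_{x_m}S_w=\xi_m$, $\partial_{\xi_0}S_w=x_0$ and $\|\partial_{x_m}^2S_w\|,\|\partial_{\xi_0}^2S_w\|\leq\frac14$.
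\item[(c)] A bi-infinite path carries a unique bounded orbit. It has size $O(\varepsilon_0)$, and its $(x,\xi)$ component is the orbit in $K$ with this itinerary.
\item[(d)] If $w$ is closed, $F_w-\id$ is a diffeomorphism with uniformly Lipschitz inverse.
\end{enumerate}
\end{lemm}

\begin{proof}
The orbit equations express $(x_{j-1},y_j)$ in terms of $(x_j,y_{j-1})$. They form a contraction in the supremum norm on sequences. This gives existence and uniqueness in (a) and (c). With the boundary condition $z_m-z_0=v$ it gives (d). The orbit in $K$ is bounded and solves \eqref{eq:gen}, which completes (c).

If $\theta$ is close to $1$, the linearized equations remain contractive with the weights $\theta^{\pm j}$. A derivative containing $\partial_{x_m}$ solves these equations with a source in which each term has a lower order factor containing $\partial_{x_m}$. The same is true for $\partial_{y_0}$. Induction gives the estimates in (a).

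The identities in (b) follow by summing $df_e=\rho^2(\xi'dx'-\xi\,dx)$. For a variation with $\delta y_0=0$ we have $\delta\xi_j=H_{e_j}^\top\delta\xi_{j-1}+O(\varepsilon_0)|\delta x_m|$. Hence $\partial_{x_m}\xi_m=O(\varepsilon_0)$, and similarly $\partial_{\xi_0}x_0=O(\varepsilon_0)$.
\end{proof}

From now on $\varepsilon_0$ is fixed and small. Let $w$ be closed, and evaluate $Y_w=Y_{e_1}\cdots Y_{e_m}$ along its periodic orbit. Since $\|Y_w\|<1$, the invariant plane with slope $Q_0$ is $E_u$, and $Y_w$ represents $d\B^{-m}|_{E_u}$. The eigenvalues of $dF_w$ are those of $Y_w^{-1}$, $Y_w$ and $\Sym^2Y_w$. Therefore
\begin{equation}\label{eq:det}
\begin{aligned}
|\det(\id-d\B^m)|&=|\det Y_w|^{-1}\det(\id-Y_w)^2,\\
|\det(\id-dF_w)|&=|\det(\id-d\B^m)|\det(\id-\Sym^2Y_w).
\end{aligned}
\end{equation}

\section{Local trace formula and upper bound}

Let $\pi^+$ and $\pi^-$ be the representations of $GL_n(\R)$ on the even and the odd part of the exterior algebra of $\C^n\oplus\Sym^2\C^n$. Then
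\[
\tr\pi^+(Y)-\tr\pi^-(Y)=\det(\id-Y)\det(\id-\Sym^2Y).
\]
Take $\chi\in C_0^\infty(\{|z|<1\})$ equal to $1$ near the bounded orbits. Consider families $u=(u_{\mathsf a})$, indexed by the vertices, of vector valued functions on $\R^{d'}/2\pi\Z^{d'}$. Define
\[
(L^\pm_su)_{\mathsf a}(z)=\sum_{e:\,\mathsf a\to\mathsf b}\chi(z)\chi(F_ez)\,e^{-sf_e(z)}\,|\det Y_e(z)|^{-1/2}\pi^\pm(Y_e(z))\,u_{\mathsf b}(F_ez).
\]
The $m$-th power of this operator has the form $\sum_{|w|=m}\A_w\cdot u\circ F_w$. With $z_w$ the fixed point of $F_w$, put
\[
t_m^\pm(s)=\sum_{w\text{ closed},\,|w|=m}\frac{\tr\A_w(z_w)}{|\det(\id-dF_w(z_w))|},\qquad
Z^\pm(s)=\exp\Bigl(-\sum_{m\geq1}\frac{\omega^m}mt_m^\pm(s)\Bigr).
\]
These series converge absolutely in a half-plane $\Re s\geq\sigma_1>0$. By \eqref{eq:per} and \eqref{eq:det},
\begin{equation}\label{eq:logder}
\eta(s,\omega)=(Z^+)'/Z^+-(Z^-)'/Z^-.
\end{equation}

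We drop the sign $\pm$ and write $L=L_s$. Fix $A>\sigma_1$ and let
\[
\Omega=\{|\Re s|\leq A,\ |\Im s|\leq2T\}.
\]
The next lemma is a version of the anisotropic spaces of \cite{BT,FRS}. The frequency variable is $\zeta\in\Z^{d'}$, and $\Lambda$ is the Fourier multiplier $(1+|\zeta|^2/T^2)^{1/2}$.

\begin{lemm}\label{lem:space}
There are constants $C_2$ and $C_0=C_0(A)\geq1$ with the following property. Let $\Pi$ be the projection on the frequencies $|\zeta|\leq C_2T$, and put $M=\Pi L\Pi$ and $R=L-M$. For each $k\geq1$ and $T\geq T_0(A,k)$ there is a Hilbert space, defined by a Fourier weight of polynomial growth and decay, on which
\[
\|L\|,\ \|M\|,\ \|\Lambda R\Lambda^{-1}\|\leq C_0,\qquad\|R\|\leq C_0e^{-k},\qquad s\in\Omega.
\]
On the range of $\Pi$ its norm is equivalent to the $L^2$ norm, uniformly in $T$. If $\sigma_1$ is large enough, independently of $A$, then $\|L\|\leq\frac14$ for $s\in\Omega$ with $\Re s\geq\sigma_1$.
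\end{lemm}

\begin{proof}
Write $\zeta=(\zeta_x,\zeta_y)$ and $\mathfrak q(\zeta)=|\zeta_y|^2-|\zeta_x|^2$. By hyperbolicity there are $c,c_1>0$ such that $|\zeta-dF_e(z)^\top\zeta'|\leq c_1(|\zeta|+|\zeta'|)$ implies
\begin{equation}\label{eq:cone}
\mathfrak q(\zeta)\leq\mathfrak q(\zeta')-c(|\zeta|^2+|\zeta'|^2).
\end{equation}
The Fourier matrix entry $L(\zeta,\zeta')$ is a sum of integrals with phases $\zeta'\cdot F_e(z)-\zeta\cdot z-f_e(z)\Im s$. Suppose that \eqref{eq:cone} fails and $|\zeta|+|\zeta'|\geq C_1T$, with $C_1$ large. Then integration by parts gives
\begin{equation}\label{eq:negl}
L(\zeta,\zeta')=O\bigl((|\zeta|+|\zeta'|)^{-\infty}\bigr).
\end{equation}
Define
\[
\varpi(\zeta)=\Bigl\lfloor\frac12+\frac2c\operatorname{arsinh}\frac{\mathfrak q(\zeta)}{C_2^2T^2}\Bigr\rfloor,\qquad\|u\|=\|e^{k\varpi}\hat u\|_{\ell^2},
\]
where $C_2\geq C_1$ is so large that $\varpi=0$ for $|\zeta|\leq C_1T$.

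Inequality \eqref{eq:cone} implies $\varpi(\zeta)\leq\varpi(\zeta')$, with strict inequality if $\max(|\zeta|,|\zeta'|)>C_2T$. Indeed, in the latter case $b=(|\zeta|^2+|\zeta'|^2)/(C_2T)^2\geq1$. The two arguments of $\operatorname{arsinh}$ lie in $[-b,b]$ and differ by at least $cb$, and $\operatorname{arsinh}'\geq1/(\sqrt2\,b)$ on that interval.

So \eqref{eq:negl} applies to the entries of $L$ with $\varpi(\zeta)>\varpi(\zeta')$, and to the nonzero entries of $R$ with $\varpi(\zeta)\geq\varpi(\zeta')$. Since $|\varpi|\leq C\log(2+|\zeta|/T)$, these entries form operators of norm $O(T^{-\infty})$.

For $j\geq0$, the entries with $\varpi(\zeta')-\varpi(\zeta)=j$ form an orthogonal sum of blocks. Its norm is at most $e^{-kj}$ times the $L^2$ norm of the whole operator. Summing over $j$ gives
\[
\|L\|\leq2\|L\|_{L^2}+O(T^{-\infty}),\qquad\|R\|\leq4e^{-k}\|L\|_{L^2}+O(T^{-\infty}).
\]
The same argument applies to $\Lambda R\Lambda^{-1}$, because $\|\Lambda L\Lambda^{-1}\|_{L^2}\leq C(A)$ by the chain rule. Finally, $\|L\|_{L^2}\leq Ce^{-d_0\Re s/2}$ for $\Re s\geq0$.
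\end{proof}

We compare the traces by mollification, as in \cite{LT}.

\begin{lemm}\label{lem:tr}
If $k$ is large, depending on $A$, then for $s\in\Omega$ and $m\geq1$
\[
|t_m(s)-\tr(L^m-R^m)|\leq CT^{d'+1}2^{-m}.
\]
\end{lemm}

\begin{proof}
Take $\phi_0\in C_0^\infty(\{|z|<1\})$ with integral $1$. For $0<\varepsilon\leq1$, let $\Theta$ be the convolution with $\phi_\varepsilon=\varepsilon^{-d'}\phi_0(\cdot/\varepsilon)$. It is a Fourier multiplier with trace norm $O(\varepsilon^{-d'})$, and $\|(\id-\Theta)\Lambda^{-1}\|\leq C\varepsilon T$. The trace of $\Theta L^m$ is the sum of its diagonal entries, so it can be computed on $L^2$:
\[
\tr(\Theta L^m)=\sum_{w\text{ closed}}\int\tr\A_w(z)\,\phi_\varepsilon(F_wz-z)\,dz=t_m(s)+O(\varepsilon TC_3^m).
\]
Here we used the variable $F_wz-z$ and Lemma \ref{lem:orb}(d). The constant $C_3\geq2C_0$ depends on $A$ but not on $k$.

Next, $|\tr(\Theta R^m)|\leq C\varepsilon^{-d'}(C_0e^{-k})^m$. Finally, $L^m-R^m=\sum_{i<m}R^iML^{m-1-i}$. Each term has rank $O(T^{d'})$, and $\|\Lambda R^i\Pi\|\leq CC_0^i$. Hence
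\[
|\tr(\id-\Theta)(L^m-R^m)|\leq Cm\,\varepsilon T^{d'+1}C_0^m.
\]
Choose $\varepsilon=(2C_3)^{-m}$, and choose $k$ with $C_0e^{-k}(2C_3)^{d'}\leq\frac12$.
\end{proof}

Put $\Delta(s)=\det(\id-\omega(\id-\omega R)^{-1}M)$. This function is holomorphic in $\Omega$ and $\log|\Delta|\leq CT^{d'}$. For $\Re s\geq\sigma_1$ it equals $\exp(-\sum\omega^m\tr(L^m-R^m)/m)$. By Lemma \ref{lem:tr}, $Z$ is entire and
\begin{equation}\label{eq:Z}
Z=\Delta\,e^{E}\ \text{ in }\Omega,\qquad E\text{ holomorphic},\qquad|E|\leq CT^{d'+1}.
\end{equation}

Let $\F$ be the atomic measure on $(0,\infty)$ whose Laplace transform is $\eta$, and put $\wt\Psi(s)=\int\Psi(t)e^{st}dt$. The following local trace formula is of the same type as those in \cite{JZ,JT,Pet25}. The essential point is that the power of $|y|$ does not depend on $A$.

\begin{prop}\label{prop:trace}
In each strip the poles of $\eta$ have polynomially growing counting function. There are arbitrarily large $A$ such that, for all $\Psi\in C_0^\infty(\R)$,
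\begin{equation}\label{eq:trace}
\Bigl|\langle\F,\Psi\rangle-\sum_{\Re\mu>-A}\res(\mu)\wt\Psi(\mu)\Bigr|\leq C_A\sup_{y\in\R}\,(1+|y|)^{d'+3}|\wt\Psi(-A+iy)|.
\end{equation}
\end{prop}

\begin{proof}
We have \eqref{eq:Z}, and $|Z|$ is bounded below on $\Re s=\sigma_1$. Apply the Jensen and Borel--Carath\'eodory inequalities in discs centred on this line. In any strip, a unit square at height $y$ then contains $O((1+|y|)^{d'+1})$ zeros $\mu$ of $Z$. On this square, $Z'/Z$ is the sum of $(s-\mu)^{-1}$ over the nearby zeros, up to $O((1+|y|)^{d'+1})$. By \eqref{eq:logder}, the area integral of $|\eta|$ over the square is $O((1+|y|)^{d'+1})$.

By Fubini's theorem, $\int|\eta(-A+iy)|(1+|y|)^{-d'-3}dy<\infty$ for almost every $A$. There are also horizontal segments, tending to $\pm i\infty$, on which the integral of $|\eta|$ grows polynomially. It remains to shift the contour in
\[
\langle\F,\Psi\rangle=\frac1{2\pi i}\int_{\Re s=\sigma_1}\eta(s)\wt\Psi(s)\,ds.\qedhere
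\]
\end{proof}

Put $\ell=\lceil\log T/\log(1/\theta)\rceil$, so that $\theta^\ell\leq T^{-1}$. The following approximation is proved in the Appendix.

\begin{prop}\label{prop:rank}
Let $\ep>0$ and $2\ell\leq m\leq4\ell$. In the disc $|s-iT|\leq A$, the operator $\Pi L_s^m\Pi$ differs by $O(T^{-1})$ in norm from a holomorphic family of operators of rank $O(T^{\kappa+\ep})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:3}]
Since $\eta(\bar s)=\overline{\eta(s)}$, we may assume that $T$ is large and positive. Increase $k$ so that $C_0^5e^{-k}\leq\frac12$. Expanding $L=R+M$ from both ends gives
\[
L^{4\ell}=\sum_{0\leq i,j<\ell}R^iML^{4\ell-2-i-j}MR^j+O(\ell\,2^{-\ell}).
\]
By Proposition \ref{prop:rank}, for $|s-iT|\leq A$ we have $L^{4\ell}=U+V$ with $U,V$ holomorphic and
\[
\|V\|\leq\tfrac14,\qquad\|U\|\leq T^C,\qquad\operatorname{rank}U\leq n_0=O(\ell^2T^{\kappa+\ep}).
\]
Put $\omega_1=\omega^{4\ell}$ and $\Delta_1=\det(\id-\omega_1(\id-\omega_1V)^{-1}U)$. Then $\log|\Delta_1|\leq Cn_0\log T$. At $s_0=\sigma_1+iT$ we have $\|L\|\leq\frac14$ and $\|U\|\leq\frac12$, so
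\[
|\Delta_1(s_0)|^{-1}=|\det(\id+\omega_1(\id-\omega_1L^{4\ell})^{-1}U)|\leq2^{n_0}.
\]
Let $A\geq2\sigma_1$. By Jensen's inequality, $\Delta_1$ has $O(n_0\log T)$ zeros in $|s-s_0|\leq A/4$.

The orders of vanishing of $\Delta$ and $\Delta_1$ are the Gohberg--Sigal multiplicities of the holomorphic Fredholm families $\id-\omega L_s$ and $\id-\omega_1L_s^{4\ell}$. These multiplicities are nonnegative and additive under products \cite[Appendix C]{DZ}. The second family is the product of the families $\id-\omega'L_s$ with $(\omega')^{4\ell}=\omega_1$, and one of these is the first. Hence the order of $\Delta$ never exceeds that of $\Delta_1$. Since $A$ is arbitrarily large, the theorem follows from \eqref{eq:logder} and \eqref{eq:Z}.
\end{proof}

\section{Strips with many poles}

Fix $0\leq\phi\in C_0^\infty(-1,1)$ with $\sum_{j\in\Z}\phi(\cdot-j)=1$. Given $\psi\in C_0^\infty(-2,2)$, $t\geq2$ and $T\geq1$, we split the mass of $\F$ near $t$ into cells of length about $1/T$:
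\[
W_j=\langle\F,\psi(\cdot-t)\,\phi(T\cdot-j)\rangle,\qquad j\in\Z.
\]
Let $u\leq a_1$. Call the pair $(u,v)$ \emph{admissible} if for every $\ep>0$ there is a bounded subset of $C_0^\infty(-2,2)$ with the following property. For every large $t_0$ there exist $\psi$ in this set and $t$ with $|t-t_0|\leq\ep t_0$ such that
\begin{equation}\label{eq:adm}
\sum_{j:\ |W_j|\geq e^{(u-\ep)t}}|W_j|^2\geq e^{(v-\ep)t}\qquad\text{for all }T\geq1.
\end{equation}
Part (b) of the next lemma is a quantitative form of a result of Ikawa \cite[Proposition 2.3]{Ika90a}, valid for all large $t_0$.

\begin{lemm}\label{lem:adm}
{\rm(a)} For $\eta_q$ and every ergodic $\nu$, the pair $(g_\nu,h_\nu+2g_\nu)$ is admissible.

{\rm(b)} If $\eta_D$ has a pole $\mu_*$ with real part $\sigma_*$, the pair $(\sigma_*-h,2\sigma_*-h)$ is admissible for $\eta_D$.
\end{lemm}

\begin{proof}
It suffices to prove the required inequalities with $C\ep$ in place of $\ep$.

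(a) Choose $m\in q\N$ with $m\int f\,d\nu=t_0+O(1)$. Apply the theorems of Birkhoff and of Shannon--McMillan--Breiman. At least $e^{(h_\nu-\ep)t_0}$ words of length $m-1$ begin the itinerary of a point with $|f^{(m)}-t_0|\leq\ep t_0$ and $|g^{(m)}-g_\nu t_0|\leq\ep t_0$. Append to each word a letter different from its first and last ones, which is possible as $J\geq3$. We obtain distinct fixed points of $\B^m$. By H\"older continuity, their Birkhoff sums satisfy the same bounds up to $O(1)$.

By \eqref{eq:per} and \eqref{eq:det}, each of these points contributes to $\F$ a mass at least $ce^{g^{(m)}}\geq e^{(g_\nu-2\ep)t_0}$, located at $f^{(m)}$. For some $t$, at least $e^{(h_\nu-2\ep)t_0}$ of these masses lie in $[t-1,t+1]$. Take $\psi\geq0$ equal to $1$ on $[-1,1]$. Each mass gives at least half of its weight to some $W_j$. Since $\F\geq0$, and the square of a sum of positive numbers is at least the sum of their squares, \eqref{eq:adm} follows.

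(b) Let $\ep<\frac12$ and take $A>-\sigma_*$ as in Proposition \ref{prop:trace}. Note that $\int\phi=1$. Choose $R_0$ such that
\[
|\wt\phi(s-\mu_*)|\leq e^{-(a_1-\sigma_*+1)/\ep}\qquad\text{for }-A\leq\Re s\leq a_1,\ |\Im s|\geq R_0 .
\]
Let $\mathsf p$ be a polynomial with $\mathsf p(\mu_*)=1$ which vanishes at the other poles with $\Re\mu>-A$ and $|\Im\mu|<R_0$. With $i_0=\lfloor\ep t_0\rfloor$ and the convolution power $\phi^{*i_0}$, put
\[
\Psi(t)=\mathsf p(-\partial_t)\bigl[e^{-\mu_*t}\phi^{*i_0}(t-t_0)\bigr],\qquad
\wt\Psi(s)=\mathsf p(s)\,e^{(s-\mu_*)t_0}\,\wt\phi(s-\mu_*)^{i_0}.
\]
We apply \eqref{eq:trace}, keeping one factor $\wt\phi$ to provide the decay in $\Im s$. The poles with $|\Im\mu|\geq R_0$ contribute $O(e^{-t_0})$. The right hand side is $O(e^{-(A+\sigma_*)(1-\ep)t_0})$. Hence $\langle\F,\Psi\rangle\to\res(\mu_*)\neq0$ as $t_0\to\infty$.

The derivatives of $\phi^{*i_0}$ are bounded uniformly in $i_0$. So the functions $\psi_t=e^{\sigma_*t}\Psi(\cdot+t)\phi$, $t\in\Z$, lie in a bounded set. They vanish unless $|t-t_0|\leq\ep t_0+1$. Since $\Psi=\sum_te^{-\sigma_*t}\psi_t(\cdot-t)$, one of them satisfies
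\[
\Bigl|\sum_jW_j\Bigr|=|\langle\F,\psi_t(\cdot-t)\rangle|\geq e^{(\sigma_*-\ep)t}.
\]
At most $e^{(h+\ep)t}$ of the $W_j$ are nonzero. Those with $|W_j|<e^{(\sigma_*-h-3\ep)t}$ contribute less than half of this lower bound. The Cauchy--Schwarz inequality, applied to the others, gives \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Both (i) and (ii) imply the first assertion. Assume that (i) fails, so that
\begin{equation}\label{eq:lin}
N(-A,r)=O(r^{1+\ep})\quad\text{for all }A,\ep>0.
\end{equation}
Let $\sigma<u_0$ and $\delta<1$. By Lemma \ref{lem:adm} there is an admissible pair with $u>\sigma$. Fix $\lambda>0$ with $\lambda(a_1-u)<1-\delta$, and take $t_0=\lambda\log T$. By \eqref{eq:adm}, $|W_j|\geq e^{(u-\ep)t}$ for some $j$.

The function $\Psi=\psi(\cdot-t)\phi(T\cdot-j)$ satisfies, in every strip and for every $i$,
\[
|\wt\Psi(s)|\leq C_iT^{-1}e^{t\Re s}(1+|s|/T)^{-i}.
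\]
In \eqref{eq:trace}, the poles with $|\Im\mu|>T^{1+\ep}$ contribute $O(T^{-\infty})$. We split the others according to whether $\Re\mu>\sigma$, and use \eqref{eq:lin} for those with $\Re\mu\leq\sigma$. This gives
\[
e^{(u-\ep)t}\leq CT^{-1}N(\sigma,T^{1+\ep})e^{a_1t}+CT^{3\ep}e^{\sigma t}+CT^{d'+3}e^{-At}.
\]
Since $t=(\lambda+O(\ep))\log T$, we may take $A$ so large and $\ep$ so small that the last two terms are negligible. Therefore
\[
N(\sigma,T^{1+\ep})\geq T^{1-\lambda(a_1-u)-O(\ep)}
\]
for all large $T$. For small $\ep$ the right hand side exceeds $T^{(1+\ep)\delta}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
We show that $N^*(\sigma,r)\geq r^\delta$ for all large $r$ whenever $(u,v)$ is admissible and
\begin{equation}\label{eq:cond}
\sigma<\frac v2-\kappa_\delta(a_1-u).
\end{equation}
For the pair in Lemma \ref{lem:adm}(b) this is the assertion on $\eta_D$. For the pairs in (a), the right hand side of \eqref{eq:cond} equals $\frac12(h_\nu+(2+2\kappa_\delta)g_\nu)-\kappa_\delta a_1$, whose supremum over $\nu$ is $\beta(\delta)$.

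By \eqref{eq:cond} there is $\lambda>0$ with
\begin{equation}\label{eq:lambda}
\lambda(a_1-u)<1-\delta,\qquad\lambda(v-2\sigma)>2\kappa.
\end{equation}
Let $\ep$ be small, and suppose that $N^*(\sigma,r)<r^\delta$ for some large $r$. Define $T$ by $r=T^{1+2\ep}$. Put $t_0=\lambda\log T$ and take $t,\psi$ as in \eqref{eq:adm}. The function
\[
S(\xi)=\int\psi(t'-t)e^{-i\xi t'}\,d\F(t')
\]
satisfies $|S|\leq Ce^{(a_1+\ep)t}$.

Let $\mathcal E$ be the set of $|\xi|\leq T^{1+\ep}$ lying within $T^\ep$ of the imaginary part of a pole with $\Re\mu>\sigma$. By our assumption its measure is $O(T^{\delta+3\ep})$. Let $\mathcal G=[-T^{1+\ep},T^{1+\ep}]\setminus\mathcal E$.

For $\xi\in\mathcal G$ apply \eqref{eq:trace}, with $\wt\Psi(s)=e^{(s-i\xi)t}\wt\psi(s-i\xi)$. The poles with $|\Im\mu-\xi|>T^\ep$ contribute $O(T^{-\infty})$. The others have $\Re\mu\leq\sigma$, and by Theorem \ref{th:3} their total multiplicity is $T^{\kappa+O(\ep)}$ at most. The remainder is $O(T^{2d'+6}e^{-At})$. Taking $A$ large, we get
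\begin{equation}\label{eq:good}
|S(\xi)|\leq CT^{\kappa+O(\ep)}e^{\sigma t},\qquad\xi\in\mathcal G.
\end{equation}

By Fourier inversion,
\[
W_j=\frac1{2\pi T}\int S(\xi)\hat\phi(-\xi/T)e^{ij\xi/T}d\xi=W_j'+W_j'',
\]
where $W_j''$ is the integral over $\mathcal G$. The first inequality in \eqref{eq:lambda} gives, for small $\ep$,
\[
|W_j'|\leq CT^{\delta-1+3\ep}e^{(a_1+\ep)t}\leq\tfrac12e^{(u-\ep)t}.
\]
Thus $|W_j|\leq2|W_j''|$ for every $j$ occurring in \eqref{eq:adm}.

The $W_j''$ are the Fourier coefficients of the $2\pi$-periodization of $(\mathbf 1_{\mathcal G}S)(T\xi)\hat\phi(-\xi)$. This periodization is bounded by $C\sup_{\mathcal G}|S|$. Parseval's identity, \eqref{eq:adm} and \eqref{eq:good} yield
\[
e^{(v-\ep)t}\leq4\sum_j|W_j''|^2\leq CT^{2\kappa+O(\ep)}e^{2\sigma t}.
\]
For small $\ep$ and large $r$ this contradicts the second inequality in \eqref{eq:lambda}.
\end{proof}

\section*{Appendix}
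\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Proposition \ref{prop:rank}. By Lemma \ref{lem:space} it is enough to work in the $L^2$ norm. We may assume $\ep<\frac14$ and allow the rank $O(T^{\kappa+C\ep})$.

\medskip\noindent{\bf Step 1: splitting the orbits.}
An entry of the Fourier matrix of $\Pi L^m\Pi$ is, up to a constant, an entry of
\[
\sum_w\int\A_w(z_0)e^{i\zeta'\cdot z_m-i\zeta\cdot z_0}dz_0,\qquad|\zeta|,|\zeta'|\leq C_2T.
\]
Write $w=vv'$ with $|v|=\ell$, so that $|v'|\geq\ell$. We treat separately each choice of the vertex $\mathsf c$ where $v$ and $v'$ meet, and of the summation index in the matrix product $\A_v\A_{v'}$. We use $(y_0,x_m)$ as variables of integration; only $|y_0|,|x_m|\leq1$ contribute. Put
\[
p=(\text{row index},v,y_0),\qquad p'=(\text{column index},v',x_m),
\]
and let $\varphi(x)=S_v(x,\xi_0)$ and $\psi(\xi)=S_{v'}(x_m,\xi)$.

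By Lemma \ref{lem:orb}, $\|\varphi''\|,\|\psi''\|\leq\frac14$, and the higher derivatives are uniformly bounded. The middle point $z_\ell=(x,\xi,Q)$ is determined by
\begin{equation}\label{eq:mid}
\xi=\nabla\varphi(x),\qquad x=\nabla\psi(\xi),\qquad Q=Q_p(x),
\end{equation}
where $Q_p$ has uniformly bounded derivatives. Moreover,
\[
f_w=\rho^2\bigl(\varphi(x)-x\cdot\xi+\psi(\xi)-x_0\cdot\xi_0\bigr),\qquad
\frac{\partial x_0}{\partial x_m}=\partial_x\partial_{\xi_0}S_v\,(\id-\psi''\varphi'')^{-1}\,\partial_{x_m}\partial_\xi S_{v'}.
\]
The two mixed Hessians are invertible, because $F_v$ and $F_{v'}$ are diffeomorphisms. Hence the integrand is
\[
I(p,p')=e^{-s\rho^2(\varphi(x)-x\cdot\xi+\psi(\xi))}\,\frac{B_p(x)\,B_{p'}(\xi,Q_p(x))}{\det(\id-\psi''(\xi)\varphi''(x))},
\]
evaluated at the solution of \eqref{eq:mid}. The function $B_p$ collects the cut-offs and matrices along $v$, the first Jacobian, and $e^{s\rho^2x_0\cdot\xi_0-i\zeta\cdot z_0}$. The function $B_{p'}$ collects the corresponding factors along $v'$, and $e^{i\zeta'\cdot z_m}$.

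By Lemma \ref{lem:orb}(a), all $x$-derivatives of $z_0$ and all $y$-derivatives of $z_m$ of positive order are $O(T^{-1})$. So the two exponentials have bounded derivatives. There are $O(\log T)$ other factors, each with bounded derivatives. Therefore
\[
|\partial^\alpha B_p|+|\partial^\alpha B_{p'}|\leq C_\alpha T^{C_4},
\]
with $C_4$ independent of $\alpha$.

Call a function \emph{$n_1$-separable} if it is a sum of $n_1$ products of a function of $p$ and a function of $p'$, with bounded factors holomorphic in $s$. Summing and integrating such a function over $v,v',y_0,x_m$ gives a matrix of rank at most $n_1$. The number of paths and the size of the matrix are polynomial in $T$. It therefore suffices to show that, for each $N_0$, the function $I$ is uniformly within $O(T^{-N_0})$ of an $O(T^{\kappa+C\ep})$-separable function.

\medskip\noindent{\bf Step 2: removing the slope.}
The function $B_{p'}$ is supported in $|(\xi,Q)|<1$. Expand it in a Fourier series in $Q$ and keep the $O(T^{d'\ep})$ frequencies $|j|\leq T^\ep$. The error is $O(T^{-\infty})$. In each term absorb $e^{ij\cdot Q_p(x)}$ into $B_p$. We are reduced to the case
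\begin{equation}\label{eq:amp}
B_{p'}=B_{p'}(\xi),\qquad|\partial^\alpha B_p|+|\partial^\alpha B_{p'}|\leq C_\alpha T^{C_4+\ep|\alpha|}.
\end{equation}

\medskip\noindent{\bf Step 3: localization near $K$.}
Extend $w$ to a bi-infinite path and compare with its bounded orbit. By Lemma \ref{lem:orb}(a) and (c), the point $(x,\xi)$ lies within $O(\theta^\ell)=O(T^{-1})$ of the part of $K$ in the chart $\mathsf c$. Insert a partition of unity
\[
\sum_{j\in\Z^{2n}}\chi_0\bigl(T^{1/2}(x,\xi)-j\bigr)=1,\qquad\chi_0\in C_0^\infty(\R^{2n}).
\]
By the definition of $\kappa$, only $O(T^{\kappa+\ep})$ indices $j$ contribute. It remains to approximate each term by an $O(T^\ep)$-separable function.

\medskip\noindent{\bf Step 4: one cell.}
Fix $j$ and write $T^{-1/2}j=(\bar x,\bar\xi)$ and $(x,\xi)=(\bar x,\bar\xi)+T^{-1/2}(X,\Xi)$. Put
\[
\Phi(X)=T\bigl(\varphi(x)-\varphi(\bar x)-\bar\xi\cdot(x-\bar x)\bigr),\qquad
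\Psi(\Xi)=T\bigl(\psi(\xi)-\psi(\bar\xi)-\bar x\cdot(\xi-\bar\xi)\bigr).
\]
Then \eqref{eq:mid} becomes $\Xi=\nabla\Phi(X)$, $X=\nabla\Psi(\Xi)$, and
\[
\varphi(x)-x\cdot\xi+\psi(\xi)=\varphi(\bar x)+\psi(\bar\xi)-\bar x\cdot\bar\xi+T^{-1}\bigl(\Phi(X)-X\cdot\Xi+\Psi(\Xi)\bigr).
\]
The first three terms on the right are $O(\log T)$. They contribute a $1$-separable factor of polynomial size.

We have $\|\Phi''\|,\|\Psi''\|\leq\frac14$, and the derivatives of order $i\geq3$ are $O(T^{1-i/2})$. The factor $\chi_0(X,\Xi)$ vanishes unless $|\nabla\Phi(0)|\leq C$ and $|\nabla\Psi(0)|\leq C$. These are separate conditions on $p$ and on $p'$, so we may assume them. Then $(X,\Xi)$ lies in a fixed ball.

Replace $\Phi,\Psi,B_p,B_{p'}$ by their Taylor polynomials of degree $N_1$ at $X=0$ or $\Xi=0$. For large $T$, the equations for $(X,\Xi)$ remain a contraction on a fixed ball. By \eqref{eq:amp}, the resulting error is $O(T^{C-N_1/4})$ with $C$ independent of $N_1$. We fix $N_1$ so that this is $O(T^{-N_0})$.

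Let $\mathbf u=\mathbf u(p)$ and $\mathbf u'=\mathbf u'(p')$ be the coefficient vectors of the Taylor polynomials of $\Phi$ and $\Psi$. What remains is a bounded number of terms. Each is a $1$-separable function of polynomial size multiplied by
\[
\Gamma(\mathbf u,\mathbf u',s/T)=\chi_0(X,\Xi)\,X^\alpha\,\Xi^{\alpha'}\,
\frac{e^{-\rho^2(s/T)(\Phi(X)-X\cdot\Xi+\Psi(\Xi))}}{\det(\id-\Psi''(\Xi)\Phi''(X))},
\]
where $\Phi,\Psi$ now denote the polynomials.

Consider the compact set of coefficient vectors whose linear part is bounded by $C$, whose Hessian has norm at most $\frac14$, and whose other coefficients vanish. The vectors $\mathbf u,\mathbf u'$ lie within $O(T^{-1/2})$ of this set. On a fixed neighbourhood of it, the solution $(X,\Xi)$ depends smoothly on $(\mathbf u,\mathbf u')$. Thus $\Gamma$ is a smooth function independent of $T$, holomorphic in its last argument, and $s/T$ is bounded.

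Cut off $\Gamma$ in $\mathbf u$ and expand it in a Fourier series in $\mathbf u$. Keeping the frequencies of size at most $T^{\ep/\dim\mathbf u}$ gives an $O(T^\ep)$-separable function, with error $O(T^{-\infty})$. All the expansions above preserve holomorphy in $s$. This proves Proposition \ref{prop:rank}.\qed

\end{document}
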